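\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\bL}{\mathbf L}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Sharp threshold for 3-D Couette flow in the Boussinesq system]{Sharp stability threshold of 3-D plane Couette flow for the Boussinesq system in a finite channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider plane Couette flow with constant temperature for the Boussinesq system in $\T\times[-1,1]\times\T$, with non-slip walls, small viscosity $\nu$ and any fixed Prandtl number. Let $\delta_1,\delta_2,\delta_3$ be the $H^2$ sizes of the initial perturbations of the velocity, of the streamwise average of the temperature, and of the rest of the temperature. We prove nonlinear stability when
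\[
\nu^{-1}\delta_1+\nu^{-2}\delta_2+\nu^{-\frac73}\delta_3\big(\delta_1+|\log\nu|\,\delta_3\big)
\]
is small, and we show that this quantity is then comparable to the largest streak that such data can produce. Thus the restriction $\nu^2$ in the theorem of Li, Lin and Wang is needed only for the streamwise average of the temperature. For the rest, the sharp size is $\nu^{4/3}$ when the velocity has size $\nu$, and $\nu^{7/6}|\log\nu|^{-1/2}$ when only the temperature is perturbed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the Boussinesq system in the channel $\Omega=\T\times[-1,1]\times\T$, $\T=\mathbb R/2\pi\mathbb Z$:
\[
\pa_tv-\nu\Delta v+v\cdot\nabla v+\nabla p=\rho\,{\bf e}_2,\qquad \pa_t\rho-\mu\Delta\rho+v\cdot\nabla\rho=0,\qquad \dv v=0 .
\]
The viscosity $\nu$ is small and the thermal diffusivity is $\mu=\sigma\nu$, where $\sigma>0$ is arbitrary but fixed. The perturbation $u=v-(y,0,0)$, $\theta=\rho-1$ of Couette flow with constant temperature solves
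\begin{equation}\label{eq}
\begin{cases}
\pa_tu-\nu\Delta u+y\pa_xu+u^2{\bf e}_1+u\cdot\nabla u+\nabla P=\theta\,{\bf e}_2,\qquad \dv u=0,\\
\pa_t\theta-\mu\Delta\theta+y\pa_x\theta+u\cdot\nabla\theta=0,\\
(u,\theta)|_{y=\pm1}=0,\qquad (u,\theta)|_{t=0}=(u_{in},\theta_{in}).
\end{cases}
\end{equation}

The transition threshold problem \cite{TTRD,BGM} asks how small the data must be, in terms of $\nu$, for the solution to stay near the laminar flow. For the 3-D Navier--Stokes equations in Sobolev spaces, the size $\nu^{3/2}$ of Bedrossian, Germain and Masmoudi \cite{BGM} was improved to $\nu$ by Wei and Zhang \cite{WZ1}. Chen, Wei and Zhang \cite{CWZ} reached $\nu$ in the non-slip channel, building on the 2-D analysis of \cite{CLWZ}. For the 2-D Boussinesq system with constant background temperature we refer to \cite{MZZ,NZ,ZZZ}, and for stably stratified 3-D Couette flow to \cite{CDW}.

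The closest results concern the 3-D system with constant temperature and $\mu=\nu$. Cui, Wang and Wang \cite{CWW} in $\T\times\mathbb R\times\T$, and Li, Lin and Wang \cite{LLW} in $\Omega$, proved stability when
\begin{equation}\label{old}
\|u_{in}\|_{H^2}\le c_0\nu,\qquad \|\theta_{in}\|_{H^2}\le c_0\nu^2 .
\end{equation}
Both papers give formal reasons to regard \eqref{old} as optimal. Those reasons involve only the $x$-independent modes. Here we find the optimal condition on all modes, with the same regularity of the data.

Write $\bar f=\frac1{2\pi}\int_\T f\,dx$, $f_{\neq}=f-\bar f$, $D=(\pa_x,\pa_z)$ and $\sigma_*=\min\{1,\sigma\}$. Set
\[
d=\|\theta_{in,\neq}\|_{H^2},\qquad m=\|u_{in,\neq}\|_{H^2}+|\log\nu|\,d,\qquad M=\|u_{in,\neq}\|_{H^2}+\nu^{-\frac13}d,
\]
\[
\Phi=\nu^{-1}\|u_{in}\|_{H^2}+\nu^{-2}\|\bar\theta_{in}\|_{H^1}+\nu^{-\frac73}md .
\]

\begin{theorem}\label{thm1}
There are $\nu_0,c_0,\epsilon,C>0$, depending only on $\sigma$, with the following property. Let $0<\nu\le\nu_0$, let $(u_{in},\theta_{in})\in H^2\cap H^1_0$ with $\dv u_{in}=0$, and suppose that $\Phi\le c_0$. Then the strong solution of \eqref{eq} is global, and for all $t\ge0$ it satisfies:

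{\rm(i)} bounds for the streak, the rolls and the temperature:
\begin{align*}
&\|\bar u^1\|_{H^2}\le C\Phi\min\{\nu t+\nu^{\frac23},e^{-\sigma_*\nu t}\},\\
&\|\bar u^2\|_{H^2}+\|\bar u^3\|_{H^1}+\|(\bar u^2,\bar u^3)\|_{L^\infty}\le C\Phi\,\nu e^{-\sigma_*\nu t},\\
&\|\bar\theta\|_{H^{-1}}+\nu^{\frac13}\|\bar\theta\|_{L^2}\le C\Phi\,\nu^2e^{-\sigma_*\nu t},\qquad \|\theta\|_{L^\infty}\le Ce^{-\sigma_*\nu t}\|\theta_{in}\|_{L^\infty};
\end{align*}

{\rm(ii)} enhanced dissipation of the non-zero modes:
\begin{align*}
&\|\pa_x(\pa_xu^1_{\neq},\nabla u^2_{\neq},Du^3_{\neq})\|_{L^2}\le Cme^{-2\epsilon\nu^{1/3}t},\qquad \|\theta_{\neq}\|_{L^2}\le C(d+\nu m)e^{-2\epsilon\nu^{1/3}t},\\
&\|D(\pa_xu^1_{\neq},\nabla u^2_{\neq},Du^3_{\neq})\|_{L^2}+\nu^{\frac13}\|D\nabla u_{\neq}\|_{L^2}+\|u^2_{\neq}\|_{L^\infty}+\nu^{\frac16}\|u_{\neq}\|_{L^\infty}\le CMe^{-2\epsilon\nu^{1/3}t}.
\end{align*}
In particular, $\|u(t)\|_{L^\infty}\le C(\Phi+\nu^{2/3}\Phi^{1/2})e^{-\sigma_*\nu t}$.
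\end{theorem}

No term of $\Phi$ can be improved. To state this, let $\mathcal S_\nu(\delta_1,\delta_2,\delta_3)$ be the supremum of $\|\bar u^1(t)\|_{L^2}$ over all times of existence and all data with
\[
\|u_{in}\|_{H^2}\le\delta_1,\qquad \|\bar\theta_{in}\|_{H^2}\le\delta_2,\qquad \|\theta_{in,\neq}\|_{H^2}\le\delta_3 .
\]

\begin{theorem}\label{thm2}
Let $\Phi_*=\nu^{-1}\delta_1+\nu^{-2}\delta_2+\nu^{-7/3}\delta_3(\delta_1+|\log\nu|\delta_3)$. There are $\nu_0,c_1,C>0$, depending only on $\sigma$, such that for $0<\nu\le\nu_0$
\[
C^{-1}\Phi_*\le\mathcal S_\nu\le C\Phi_*\quad\text{if }\Phi_*\le c_1,\qquad\qquad \mathcal S_\nu\ge C^{-1}c_1\quad\text{if }\Phi_*\ge c_1 .
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm1} applies, for $c$ small, when
\[
\|u_{in}\|_{H^2}\le c\nu,\qquad \|\bar\theta_{in}\|_{H^1}\le c\nu^2,\qquad \|\theta_{in}\|_{H^2}\le c\nu^{\frac43},
\]
which contains \eqref{old}. If also $\|u_{in,\neq}\|_{H^2}\le\nu^{7/6}$, the last condition can be relaxed to $\|\theta_{in}\|_{H^2}\le c\nu^{7/6}|\log\nu|^{-1/2}$. For $\delta_i=\nu^{\beta_i}$, the two theorems show that $\sup_t\|u(t)\|_{L^\infty}\to0$ as $\nu\to0$, uniformly in the data, if and only if
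\[
\beta_1>1,\qquad \beta_2>2,\qquad \beta_3>\max\{\tfrac76,\tfrac73-\beta_1\}.
\]
The lower bounds use multiples of fixed smooth profiles, so more Sobolev regularity does not help.
\end{remark}

\begin{remark}
Optimality here means that larger data drive the flow away from Couette flow by an amount independent of $\nu$. We do not prove a secondary instability of the resulting streak. The constants are not uniform as $\sigma\to0$ or $\sigma\to\infty$. The norms in the conclusion also differ from those in \cite{LLW}; in particular, we state only low-order bounds for the temperature.
\end{remark}

\section{Sketch and key ideas of the proof}
\subsection{Mechanisms and key ideas}
This subsection is heuristic. On the time scale $\nu^{-1}$, a mean temperature of size $\nu^2$ drives rolls of size $\nu$, and these lift up a streak of size one. The non-zero modes live only for a time $\nu^{-1/3}$. During that time their heat flux $\overline{u_{\neq}\theta_{\neq}}$ leaves behind a mean temperature of size $\nu^{-1/3}|u_{\neq}||\theta_{\neq}|$. A sheared temperature of size $d$ creates $u^2_{\neq}\sim d/t$, and hence $u^3_{\neq}\sim d\log t$. So $|u_{\neq}|\sim m$, which explains the last term of $\Phi$.

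To prove this we need three ingredients. The first is an estimate of the velocity created by buoyancy which, in spite of the walls, loses only a logarithm (Proposition \ref{buoy}). The second is an expansion of $\theta_{\neq}$ in four terms. Each step gains $\nu^{1/3}$ and gives up regularity, and only the last term is evolved with the full velocity. The third is a pair of norms for $u_{\neq}$. The stronger one has size $M$ and may exceed $\nu$, but the nonlinear estimates involve only the product $mM$.

The linear theory of the Navier--Stokes part is that of \cite{CWZ}. From that paper we also take the splitting of the streak, the use of weights for $\bar u^3$, the anisotropic product estimates and the freezing of coefficients in time, which \cite{LLW} adapted to the temperature. The unknown $v^2+\kappa v^3$ below is due to \cite{WZ1}. Correcting a solution with slip by boundary layers follows \cite{CLWZ}. Expansions around an approximate linear solution appear in 2-D in \cite{WZ2,NZ,ZZZ}. We use no estimate from \cite{CWW,LLW}.

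\subsection{Notation and energy functionals}
We write $\|\cdot\|$ for the $L^2$ norm, $\Lambda=|\pa_x|$, $\tau=\nu^{1/3}t$, $s=\nu t$, and $\cL_\nu=\pa_t+y\pa_x-\nu\Delta$. Implicit constants depend only on $\sigma$. The inequality $\|f_{\neq}\|\le\|\pa_xf\|$ is used without comment. On a Fourier mode $e^{ikx+ilz}$ with $k\ne0$ we assume $k\ge1$, by conjugation, and put
\[
\eta=(k^2+l^2)^{\frac12},\qquad \gamma=(\nu k^2)^{\frac13},\qquad \nabla=(\pa_y,\eta),\qquad \Delta=\pa_y^2-\eta^2 .
\]
For $0\le n\le6$ and a time interval $[0,T]$, let
\begin{gather*}
\|f\|_{L_n}=\|e^{n\epsilon\tau}f\|_{L^2L^2},\qquad \|f\|_{Y_n}=\|e^{n\epsilon\tau}f\|_{L^\infty L^2}+\nu^{\frac12}\|\nabla f\|_{L_n},\\
\|f\|_{X_n}=\|f\|_{Y_n}+\nu^{\frac16}\|\Lambda^{\frac13}f\|_{L_n}.
\end{gather*}
The small number $\epsilon$ depends only on $\sigma$ and is fixed in Section \ref{s3} and Lemma \ref{drift}. With $\cM v=(\pa_xv^1,\nabla v^2,Dv^3)$, define
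\[
N^0_n(v)=\|\pa_x\cM v\|_{X_n}+\nu^{\frac13}\|\pa_x\nabla v\|_{Y_n},\qquad N^1_n(v)=\|D\cM v\|_{X_n}+\nu^{\frac13}\|D\nabla v\|_{Y_n}.
\]
On a single mode $N^0_n=(k/\eta)N^1_n$. We abbreviate $N_i=N^i_2(u_{\neq})$, so that $N_0\le N_1$.

For the zero modes put $b=(0,\bar u^2,\bar u^3)=\nu B$ and $\bar\theta=\nu^2\Theta$. Let
\[
F_*=u_{\neq}\cdot\nabla u_{\neq},\qquad J=\overline{(0,u^2_{\neq},u^3_{\neq})\theta_{\neq}} .
\]
We split $\bar u^1=U+\tilde U$, where $U(0)=0$. With Dirichlet conditions and $\dv B=0$, the equations are
\begin{equation}\label{zero}
\begin{cases}
\pa_s\Theta-\sigma\Delta\Theta=-\dv(B\Theta+\nu^{-3}J),\\
\pa_sB-\Delta B+\nabla\pi=\Theta{\bf e}_2-B\cdot\nabla B-\nu^{-2}\overline{(0,F_*^2,F_*^3)},\\
\pa_sU-\Delta U=-B^2-B\cdot\nabla U,\\
\pa_s\tilde U-\Delta\tilde U=-B\cdot\nabla\tilde U-\nu^{-1}\overline{F_*^1}.
\end{cases}
\end{equation}
Let $\bL^p$ denote $L^p$ in the variable $s\in[0,\nu T]$ with the weight $e^{\sigma_*s}$, and let $\varpi=(s/(1+s))^{1/2}$. Define $E=E_1+E_2+E_3$, where
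\begin{align*}
E_1&=\|U\|_{\bL^\infty H^4}+\|\pa_sU\|_{\bL^\infty H^2}+\nu^{-\frac23}\|\tilde U\|_{\bL^\infty H^2},\\
E_2&=\|(B,\pa_zB)\|_{\bL^\infty H^1\cap\bL^2H^2}+\|\pa_s(B,\pa_zB)\|_{\bL^2L^2}\\
&\qquad+\|\varpi(1-y^2)\pa_y^2B^3\|_{\bL^\infty L^2}+\|\varpi(1-y^2)\pa_y\pa_sB^3\|_{\bL^2L^2},\\
E_3&=\|(\Theta,\pa_z\Theta)\|_{\bL^\infty H^{-1}\cap\bL^2L^2}+\nu^{\frac13}\|(\Theta,\pa_z\Theta)\|_{\bL^\infty L^2\cap\bL^2H^1}+\nu^{\frac13}\|\varpi\nabla\Theta\|_{\bL^\infty L^2}.
\end{align*}
In Sections \ref{s5}--\ref{s7} we assume, for a small $\varepsilon_1=\varepsilon_1(\sigma)$, that
\begin{equation}\label{boot}
\cE:=E+\nu^{-1}(N_0N_1)^{\frac12}+\nu^{-\frac56}N_1+\nu^{-\frac76}d\le\varepsilon_1 .
\end{equation}

\section{Estimates for the linearized systems}\label{s3}
\subsection{Known resolvent and space-time estimates}
Call $V(y,z)$ \emph{admissible} if $V=y$ on the walls and $\|V-y\|_{H^4}<\varepsilon_0$. For such a $V$ and a vector field $v$, set
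\[
\kappa=\pa_zV/\pa_yV,\qquad \Gamma=\pa_z-\kappa\pa_y,\qquad W=v^2+\kappa v^3,
\]
\begin{align*}
\|v\|_{Z^1_V}&=\nu^{-\frac12}\|(\nabla W,\pa_xv^3)\|,\\
\|v\|_{Z^2_V}&=\nu^{\frac16}\|\pa_x(\pa_xv^3,\Gamma v^3,\nabla W)\|+\nu^{\frac12}\|\pa_x(\nabla\pa_xv^3,\nabla\Gamma v^3,\Delta W)\|+\nu^{\frac56}\|\pa_x\Delta v^3\|.
\end{align*}
Let $\mathbb P$ be the Leray projector, $Q(f,v)=\mathbb P(f\cdot\nabla v+v\cdot\nabla f)$, and $\cA_Vv=\nu\mathbb P\Delta v-Q(V{\bf e}_1,v)$. A function $\varphi(y)$ is \emph{clamped} if $\varphi=\varphi'=0$ at $y=\pm1$.

\begin{proposition}[Chen--Wei--Zhang]\label{cwz}
There are $\varepsilon_0,\epsilon_1,\nu_0>0$ such that the following hold for $\nu\le\nu_0$, admissible $V$, $k\ge1$ and $0\le n\epsilon\le\epsilon_1$.

{\rm(a)} Let $q\in H^2\cap H^1_0(\Omega)$, $\pa_xq=ikq$, $\lambda\in\mathbb R$ and $0\le a\le\epsilon_1$. Then
\[
\gamma\|q\|+k\|(V-\lambda)q\|\les\|-\nu\Delta q+ik(V-\lambda)q-a\gamma q\|.
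\]

{\rm(b)} On a mode $(k,l)$, let $\cL_\nu\omega=f_1+\pa_yf_2+f_3$, with $\omega=f_3=0$ on the walls. Then
\[
\|\omega\|_{X_n}\les\|\omega(0)\|+(\gamma+\nu\eta^2)^{-\frac12}\|f_1\|_{L_n}+\nu^{-\frac12}\|f_2\|_{L_n}+(k\eta)^{-\frac12}\|\nabla f_3\|_{L_n}.
\]

{\rm(c)} On a mode $(k,l)$, let $\varphi$ be clamped and $\cL_\nu\Delta\varphi=\eta f_1+\pa_yf_2$. Then
\[
(k\eta)^{\frac12}\|\nabla\varphi\|_{L_n}+\eta\|\nabla\varphi\|_{Y_n}+\nu^{\frac14}\|\Delta\varphi\|_{Y_n}\les\eta^{-1}\|\nabla\Delta\varphi(0)\|+\nu^{-\frac12}\|(f_1,f_2)\|_{L_n}.
\]

{\rm(d)} Let $g=\mathbb Pg$, $\bar g=0$, and let $v$ be the non-slip solution of $\pa_tv=\cA_Vv+g$, $v(0)=0$. Then
\[
\|e^{n\epsilon\tau}v\|_{L^2Z^2_V}\les\|e^{n\epsilon\tau}g\|_{L^2Z^1_V}.
\]
\end{proposition}

Part (a) is in \cite[Proposition 4.1]{CWZ}, parts (b) and (c) are in \cite[Section 10]{CWZ}, and part (d) is given by \cite[Propositions 14.1 and 14.2]{CWZ}. They are also recalled in \cite[Sections 3, 4 and 7]{LLW}. We take $6\epsilon\le\min\{1,\epsilon_1\sigma_*^{1/3}\}$, so that (b) applies to $\cL_\mu$ as well. By Duhamel's formula, a further force $f_0$ in (b) costs $\|e^{n\epsilon\tau}f_0\|_{L^1L^2}$.

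\subsection{The system linearized around Couette flow}
Consider, for $\bar F=0$ and $\bar v(0)=0$,
\begin{equation}\label{cou}
\cL_\nu v+v^2{\bf e}_1+\nabla P=F,\qquad \dv v=0,\qquad v|_{y=\pm1}=0 .
\end{equation}
Put $\|F\|_{\cF_n}=\nu^{-1/2}\|(\pa_xF^1,DF^2,DF^3)\|_{L_n}+\nu^{-1/6}\|\pa_zF^1\|_{L_n}$.

\begin{lemma}\label{lemcou}
The solution of \eqref{cou} satisfies
\[
N^1_n(v)\les\|v(0)\|_{H^2}+\|F\|_{\cF_n},\qquad N^0_n(v)\les\|v(0)\|_{H^2}+\nu^{-\frac12}\|\pa_xF\|_{L_n}.
\]
\end{lemma}

\begin{proof}
On a mode $(k,l)$ let $\varphi=v^2$, which is clamped, and $\omega=ilv^1-ikv^3$. Then
\begin{equation}\label{os}
\cL_\nu\Delta\varphi=-\eta^2F^2-\pa_y(ikF^1+ilF^3),\qquad \cL_\nu\omega=-il\varphi+ilF^1-ikF^3,
\end{equation}
\begin{equation}\label{rec}
\eta^2v^1=ik\varphi'-il\omega,\qquad \eta^2v^3=il\varphi'+ik\omega .
\end{equation}
Testing the equation for $\omega$ with $-\Delta\omega$ gives
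\[
\tfrac12\tfrac d{dt}\|\nabla\omega\|^2+\nu\|\Delta\omega\|^2\le\big(k\|\omega\|+\eta\|\nabla\varphi\|\big)\|\nabla\omega\|+\|lF^1-kF^3\|\|\Delta\omega\|.
\]
Multiply by $\nu^{2/3}e^{2n\epsilon\tau}$, integrate, and use $\nu^{1/2}\|\nabla\omega\|_{L_n}\le k\|\omega\|_{X_n}$. This bounds $\nu^{1/3}\|\nabla\omega\|_{Y_n}$, and with \eqref{rec} we get
\begin{equation}\label{N1}
N^1_n(v)\les\eta\|\nabla\varphi\|_{X_n}+k\|\omega\|_{X_n}+\nu^{\frac13}\|\Delta\varphi\|_{Y_n}+\|\nabla\omega(0)\|+\nu^{-\frac16}\|lF^1-kF^3\|_{L_n}.
\end{equation}
Proposition \ref{cwz}(c) bounds the terms in $\varphi$. Here we use $\varphi'=-ikv^1-ilv^3$ for the data, and
\begin{equation}\label{interp}
\gamma^{\frac12}\eta=(k\eta)^{\frac13}(\nu^{\frac12}\eta^2)^{\frac13}
\end{equation}
for the last part of the $X_n$ norm. Part (b), with $f_3=-il\varphi$, gives
\[
k\|\omega\|_{X_n}\les k\|\omega(0)\|+(k\eta)^{\frac12}\|\nabla\varphi\|_{L_n}+\nu^{-\frac12}k\|(F^1,F^3)\|_{L_n}.
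\]
Summing squares over the modes proves the first bound. Multiplying by $k/\eta$ before summing proves the second.
\end{proof}

\section{Space-time estimates for the response to buoyancy}
In this section we fix a mode $(k,l)$ and take $T=\infty$. Let $\Delta_D^{-1}$ be the Dirichlet inverse of $\Delta$, and put
\[
\phi_\pm=\frac{\sinh\eta(1\pm y)}{\sinh2\eta},\qquad I(\varphi)=(k\eta)^{\frac12}\|\nabla\varphi\|_{L_4}.
\]
The function $\Delta_D^{-1}q$ is clamped if and only if $\int q\phi_\pm\,dy=0$. Since $\|\psi\|_{L^\infty}\les\eta^{-1/2}\|\nabla\psi\|$, we have
\begin{equation}\label{L1}
\eta^{\frac12}\|\nabla\Delta_D^{-1}q\|+\Big|\int q\phi_\pm\,dy\Big|\les\|q\|_{L^1}.
\end{equation}

\subsection{Correction of the slip}
\begin{lemma}\label{slip}
Let $q(0)=0$, and let $\varphi$ be the clamped solution of $\cL_\nu\Delta\varphi=\cL_\nu q$ with zero data. Then
\[
I(\varphi-\Delta_D^{-1}q)\les k^{\frac12}\sum_\pm\Big\|e^{4\epsilon\tau}\int q\phi_\pm\,dy\Big\|_{L^2_t}.
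\]
\end{lemma}

\begin{proof}
Take the Laplace transform in time on the line $\operatorname{Re}\zeta=-4\epsilon\nu^{1/3}$, and write $L_\zeta=\zeta+iky-\nu\Delta$. By Plancherel's theorem, Proposition \ref{cwz}(c) gives
\begin{equation}\label{res}
(k\eta)^{\frac12}\|\nabla\psi\|\les\nu^{-\frac12}\|f\|\quad\text{if $\psi$ is clamped and }L_\zeta\Delta\psi=\pa_yf .
\end{equation}
Define $\beta_\pm$, with positive real part, and $w_\pm$ by
\[
\beta_\pm^2=\eta^2+\nu^{-1}(\zeta\pm ik+2\gamma),\qquad w_\pm=\beta_\pm e^{-\beta_\pm(1\mp y)} .
\]
Then $|\arg\beta_\pm|\le\pi/4$, $|\beta_\pm|\ge\max\{\eta,(k/\nu)^{1/3}\}$ and $\|w_\pm\|_{L^1}\les1$. Moreover $L_\zeta w_\pm=(ik(y\mp1)-2\gamma)w_\pm$. This function has a primitive whose $L^2$ norm is at most
\[
C(k|\beta_\pm|^{-1}+\gamma)|\beta_\pm|^{-\frac12}\les(\nu k)^{\frac12}.
\]
From $0\le\phi_\mp\le(1\mp y)/2$ and $\phi_\pm=e^{-\eta(1\mp y)}-e^{-2\eta}\phi_\mp$ we get
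\[
\int w_\pm\phi_\mp\,dy=O(\nu^{\frac13}),\qquad \int w_\pm\phi_\pm\,dy=\frac{\beta_\pm}{\beta_\pm+\eta}+O(\nu^{\frac13}),
\]
and the last fraction has modulus at least $1/2$. Hence there are $c_\pm$, bounded by $C\sum_\pm|\int\hat q\phi_\pm\,dy|$, for which $\psi=\Delta_D^{-1}(\hat q-c_+w_+-c_-w_-)$ is clamped. We have $L_\zeta\Delta(\hat\varphi-\psi)=\sum_\pm c_\pm L_\zeta w_\pm$. By \eqref{res} and \eqref{L1},
\[
(k\eta)^{\frac12}\|\nabla(\hat\varphi-\Delta_D^{-1}\hat q)\|\les k^{\frac12}(|c_+|+|c_-|).
\]
Plancherel's theorem finishes the proof.
\end{proof}

\subsection{An explicit approximate temperature}
Let $p(t)=\eta^2+k^2t^2$, and define $g_1,g_2,g_3\ge0$ by
\[
g_1'+\mu pg_1=0,\qquad g_2'+\nu pg_2=g_1,\qquad g_3'+\nu pg_3=\eta^2g_2/p,
\]
with $g_1(0)=1$ and $g_2(0)=g_3(0)=0$. Both $g_1$ and $g_2/t$ are at most $\exp(-\sigma_*\nu\int_0^tp)$, and $\nu\int_0^tp\ge(\gamma t)^3/3$. Therefore, for $i=0,1$,
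\begin{equation}\label{g}
\begin{gathered}
e^{6\epsilon\tau}(g_1+g_2/t)\les e^{-\gamma t},\qquad \|e^{6\epsilon\tau}p^{\frac12}g_1\|_{L^2_t}\les\nu^{-\frac12},\\
\|e^{6\epsilon\tau}t^ig_1\|_{L^2_t}+\gamma\|e^{6\epsilon\tau}t^ig_2\|_{L^2_t}\les\gamma^{-i-\frac12}.
\end{gathered}
\end{equation}
For $h\in H^2\cap H^1_0(-1,1)$ put $\tilde h=e^{-ikyt}h$. Then
\begin{equation}\label{r}
\Delta\tilde h=-p\tilde h+r,\qquad r=\pa_y(e^{-ikyt}h')-ikt\,e^{-ikyt}h' .
\end{equation}
The function $\theta_1=g_1\tilde h$ vanishes on the walls, and $\cL_\mu\theta_1=-\mu g_1r$. By \eqref{g},
\begin{equation}\label{th1}
\eta\|\theta_1\|_{X_6}+\|e^{6\epsilon\tau}\theta_1\|_{L^\infty_{t,y}}\les\|\nabla h\|.
\end{equation}
By \eqref{g} and Proposition \ref{cwz}(b), the Dirichlet solution of $\cL_\mu\vartheta=\mu g_1r$, $\vartheta(0)=0$, satisfies
\begin{equation}\label{resid}
k^{\frac13}\|\vartheta\|_{X_6}\les k^{\frac13}\big(\nu^{\frac12}\gamma^{-\frac12}+\gamma^{-\frac12}\nu k\gamma^{-\frac32}\big)\|h'\|\les\nu^{\frac13}\|h'\|.
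\end{equation}

\subsection{The velocity created by buoyancy}
\begin{proposition}\label{buoy}
Let $v$ solve \eqref{cou} on the mode $(k,l)$, with $v(0)=0$ and $F=\vartheta{\bf e}_2$.

{\rm(i)} For any $\vartheta$, we have $N^1_4(v)\les\gamma^{-1/2}\eta^2\|\vartheta\|_{L_4}$.

{\rm(ii)} If $\vartheta=g_1\tilde h$, then $N^1_4(v)\les|\log\nu|\,k^{-1}\eta^2\|\nabla h\|$.

{\rm(iii)} If moreover $k=1$ and $|l|\le1$, then $\|v-\eta^{-2}g_3\tilde h\,(-l^2,0,kl)\|_{L_0}\les\nu^{-1/6}\|h\|_{H^2}$.
\end{proposition}

\begin{proof}
By \eqref{os}, $\cL_\nu\Delta\varphi=f:=-\eta^2\vartheta$ and $\cL_\nu\omega=-il\varphi$. We treat (i) and (ii) together, with
\begin{align*}
&\text{(i)}\quad K=K'=\gamma^{-\frac12}\|f\|_{L_4},&&\varphi_a=0;\\
&\text{(ii)}\quad K=k^{-1}\eta^2\|\nabla h\|,\quad K'=|\log\nu|K,&&\varphi_a=\eta^2g_2\tilde h/p .
\end{align*}
Let $\varphi_r=\varphi-\varphi_a$. In case (i) we may assume by density that $f$ is smooth and compactly supported in $t>0$.

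\emph{Step 1: $I(\varphi_r)\les K$.} In case (i), let $q$ solve $\cL_\nu q=f$ with Dirichlet conditions and zero data. Take the Laplace transform at $\zeta=-4\epsilon\nu^{1/3}-ik\lambda$. Proposition \ref{cwz}(a) gives
\[
\|\hat q\|_{L^1}\les\|(\gamma+k|y-\lambda|)^{-1}\|\,\|\hat f\|\les(k\gamma)^{-\frac12}\|\hat f\|.
\]
The claim follows from \eqref{L1} and Lemma \ref{slip}.

In case (ii), take $q=-\eta^2g_2\tilde h$. By \eqref{r},
\[
\cL_\nu q=f+\nu\eta^2g_2r,\qquad \Delta\varphi_a=q+\eta^2g_2r/p .
\]
So $\varphi=\varphi_1-\varphi_2$, where $\varphi_1,\varphi_2$ are the clamped solutions with zero data and forces $\cL_\nu q$ and $\nu\eta^2g_2r$. We apply Proposition \ref{cwz}(c) to the first term of $r$ and case (i) to the second. By \eqref{g},
\[
I(\varphi_2)\les\nu\eta^2\big(\nu^{-\frac12}\gamma^{-\frac32}+k\gamma^{-3}\big)\|h'\|\les K .
\]
Since $h(\pm1)=0$,
\[
\int q\phi_\pm\,dy=-\frac{\eta^2g_2}{ikt}\int e^{-ikyt}(h\phi_\pm)'\,dy .
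\]
Plancherel's theorem and Lemma \ref{slip} give $I(\varphi_1-\Delta_D^{-1}q)\les K$. Next, let $\|g\|_{-1}=\|\nabla\Delta_D^{-1}g\|$. Extending $g$ by zero and taking the Fourier transform in $y$, we find
\begin{equation}\label{damp}
\int_0^\infty\|e^{-ikyt}g\|_{-1}^2\,dt\les(k\eta)^{-1}\|g\|^2 .
\end{equation}
As $\|t/p\|_{L^2_t}\les k^{-3/2}\eta^{-1/2}$ and $kt^2/p\le k^{-1}$, it follows that $I(\varphi_a-\Delta_D^{-1}q)\les K$. These three bounds prove the claim.

\emph{Step 2: the velocity.} We have $t/p\le(k\eta)^{-1}$, $tp^{-1/2}\le k^{-1}$ and $\int_0^\infty e^{-\tau}tp^{-1}dt\les k^{-2}|\log\nu|$. With \eqref{g} these give
\begin{equation}\label{phia}
\begin{gathered}
e^{4\epsilon\tau}\eta\|\nabla\varphi_a\|\les Ke^{-\gamma t},\qquad k^{\frac12}\eta^{\frac32}\|\varphi_a\|_{L_4}\les K,\\
k\eta\|e^{4\epsilon\tau}\varphi_a\|_{L^1L^2}\les K'.
\end{gathered}
\end{equation}
Put $S=\eta\|\nabla\varphi\|_{Y_4}$ and $S'=\gamma^{1/2}\eta\|\nabla\varphi\|_{L_4}$. By \eqref{interp}, for any $\alpha>0$ either $\gamma^{1/2}\eta\le\alpha\nu^{1/2}\eta^2$ or $\gamma^{1/2}\eta\le\alpha^{-1/2}(k\eta)^{1/2}$. Hence $S'\le\alpha S+C_\alpha K$. Testing the equation with $-\varphi$ gives
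\[
S^2\les S'^2+\eta^2\int_0^\infty e^{8\epsilon\tau}\big(k|\langle\varphi',\varphi\rangle|+|\langle f,\varphi\rangle|\big)dt .
\]
An integration by parts shows that
\[
|\langle\varphi',\varphi\rangle|\le\|\varphi_a'\|\|\varphi_a\|+2\|\varphi_r'\|\|\varphi_a\|+\|\varphi_r'\|\|\varphi_r\|,
\]
so this term contributes at most $CKK'$. In case (i), the term with $f$ contributes at most $KS'$. In case (ii) we use $|\langle f,\varphi\rangle|\le\|f\|\|\varphi_a\|+\|f\|_{-1}\|\nabla\varphi_r\|$, the bound $e^{4\epsilon\tau}\eta\|f\|\les kK$, and \eqref{damp}; the contribution is at most $CKK'$. Taking $\alpha$ small, we obtain
\[
\eta\|\nabla\varphi\|_{X_4}\les K'.
\]
Proposition \ref{cwz}(b), with $f_3=-il\varphi_r$ and $f_0=-il\varphi_a$, gives $k\|\omega\|_{X_4}\les K'$.

\emph{Step 3: the vorticity $\xi=\Delta\varphi$.} Since $\varphi$ is clamped, $\int\xi\phi_\pm=0$ and $\int y\xi\phi_\pm=2\int\varphi\phi_\pm'$. Testing $\cL_\nu\xi=f$ with $\phi_\pm$ therefore gives
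\[
\nu|\xi'(\pm1)|\les\nu\eta\|\xi\|_{L^\infty}+\beta(t),\qquad \beta=k\eta^{\frac12}\|\varphi\|+\sum_\pm\Big|\int f\phi_\pm\,dy\Big| .
\]
We claim that
\[
\|e^{4\epsilon\tau}\beta\|_{L^2_t}+\nu^{\frac16}\eta^{-1}\|f\|_{L_4}\les K .
\]
For the term in $\varphi$ this follows from Step 1 and \eqref{phia}. For the terms in $f$ use $\|\phi_\pm\|\les\eta^{-1/2}$ in case (i), and \eqref{g} and Plancherel's theorem in case (ii). The energy identity for $\xi$ gives
\[
\tfrac12\tfrac d{dt}\|\xi\|^2+\nu\|\nabla\xi\|^2\les\|f\|\|\xi\|+\nu\eta\|\xi\|\|\nabla\xi\|+\beta\|\xi\|^{\frac12}\|\nabla\xi\|^{\frac12}.
\]
By Step 2, $\|\xi\|_{L_4}\les\nu^{-1/2}\eta^{-1}K'$. So $R=\nu^{1/3}\|\xi\|_{Y_4}$ satisfies $R^2\les K'^2+K'R+K'^{3/2}R^{1/2}$, that is, $R\les K'$. Now \eqref{N1} proves (i) and (ii).

\emph{Step 4: proof of {\rm(iii)}.} Step 1 and \eqref{phia} give $\|\nabla\varphi\|_{L_0}\les\nu^{-1/6}K$. The function $\omega_a=-ilg_3\tilde h$ satisfies
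\[
\cL_\nu(\omega-\omega_a)=-il\varphi_r-il\nu g_3r .
\]
Since $g_3\les\log(2+t)e^{-\tau}$, we have $\|\nu g_3r\|_{L^1L^2}\les\nu^{1/3}|\log\nu|\|h\|_{H^2}$. Thus $\|\omega-\omega_a\|_{X_0}\les\|h\|_{H^2}$ by Proposition \ref{cwz}(b), and \eqref{rec} gives (iii).
\end{proof}

\section{Nonlinear interactions}\label{s5}
\subsection{Pointwise bounds in terms of the energy}
The definition of $E$ gives
\begin{gather}
\|\bar u^1\|_{H^2}\les E\nu^{\frac23}(1+\tau),\qquad \|U(t)-U(t')\|_{H^2}\les E\nu|t-t'|,\label{z1}\\
\|b\|_{L^\infty}+\|(b,\pa_zb)\|_{H^1}\les E\nu,\qquad \|(\bar\theta,\pa_z\bar\theta,\varpi\nabla\bar\theta)\|\les E\nu^{\frac53}.\label{z2}
\end{gather}
Agmon's inequality gives $\|U\|_{W^{2,\infty}}\les\|U\|_{H^2}^{1/2}\|U\|_{H^4}^{1/2}\les E\varpi$. Since $\pa_zU$ vanishes on the walls,
\begin{equation}\label{z3}
|\pa_zU|\les E\varpi(1-y^2).
\end{equation}
Let $t_j=j\nu^{-1/3}$, $I_j=[t_j,t_{j+1})\cap[0,T]$ and $V_j=y+U(t_j)$. These profiles are admissible, and $V_0=y$. We write $\kappa_j,\Gamma_j,Z^1_j,Z^2_j$ for the associated objects, and set
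\[
Z(v)^2=\sum_je^{6\epsilon j}\|v\|_{L^2(I_j;Z^2_j)}^2,\qquad Z=Z(u_{\neq}).
\]
By \eqref{z2}, \eqref{z3}, $\dv b=0$ and the weighted term in $E_2$,
\begin{equation}\label{z4}
\|\Gamma_jb\|_{H^1}\les E\nu,\qquad \|\Gamma_j\bar\theta\|\les E\nu^{\frac53}\qquad(t\in I_j).
\end{equation}

For the non-zero modes let
\[
A_0=\|\pa_x\cM u_{\neq}\|,\quad A_1=\|D\cM u_{\neq}\|,\quad \tilde A_0=\|\pa_x\nabla u_{\neq}\|,\quad \tilde A_1=\|D\nabla u_{\neq}\|.
\]
A prime denotes the same quantity with one more $\nabla$. After multiplication by $e^{2\epsilon\tau}$, the number $N_i$ bounds $A_i$ and $\nu^{1/3}\tilde A_i$ in $L^\infty_t$. It also bounds $\nu^{1/6}A_i$, $\nu^{1/2}A_i'$ and $\nu^{5/6}\tilde A_i'$ in $L^2_t$. By \eqref{A3},
\begin{equation}\label{sup}
\|u_{\neq}\|_{L^\infty}^2\les A_1\tilde A_1,\qquad \|u^2_{\neq}\|_{L^\infty}^2\les A_0A_1,\qquad \|(u^2_{\neq},u^3_{\neq})\|_{L^\infty}^2\les A_0\min\{\tilde A_1,A_0'\}.
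\end{equation}
In particular $\|u_{\neq}\|_{L^\infty}\les\cE\nu^{2/3}$ and $\|u^2_{\neq}\|_{L^\infty}\les\cE\nu$.

\subsection{Interaction between non-zero modes}
We use the notation $[\cdot]_y$, $[\cdot]_z$ of the Appendix. We have $[\Lambda u^1_{\neq}]_z\les(A_0A_1)^{1/2}$ and $[\Lambda u^2_{\neq}]_y+[\Lambda u^3_{\neq}]_z\les A_0$. So \eqref{A1} gives, for $\bar f=0$ and $0\le a\le1$,
\begin{equation}\label{P1}
\|\Lambda^a(u_{\neq}\cdot\nabla f)\|\les(A_0A_1)^{\frac12}\|\Lambda^a\pa_x\nabla f\|+A_0[\Lambda^a\nabla f]_z .
\end{equation}
The same holds for $\nabla u_{\neq}$ in place of $u_{\neq}$, with $A_i'$ in place of $A_i$. By \eqref{A1} and \eqref{A2},
\begin{equation}\label{P2}
\begin{gathered}
\|\pa_zu^1_{\neq}\pa_xf\|\les A_1\|\pa_xD\nabla f\|,\qquad \|\pa_zu^2_{\neq}\pa_yf\|\les(A_0A_1)^{\frac12}\|\pa_xD\nabla f\|,\\
\|\pa_zu^3_{\neq}\pa_zf\|\les A_0\|D^2\nabla f\|.
\end{gathered}
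\end{equation}
Finally, if $g$ is a component of $\cM u_{\neq}$ and $\bar\vartheta=0$, then \eqref{A1} gives $\|g\vartheta\|\les(A_0A_0')^{1/2}[\vartheta]_z$. Hence
\begin{equation}\label{P3}
\|g\vartheta\|_{L_4}\les\nu^{-\frac12}N_0\|\vartheta\|_{Y_3}.
\end{equation}

\begin{lemma}\label{nn}
The term $F_*=u_{\neq}\cdot\nabla u_{\neq}$ satisfies $\|\pa_xF_*\|_{L_4}\les\nu^{-1/2}N_0(N_0N_1)^{1/2}$ and
\[
\|(F_*,\pa_xF_*,\pa_zF_*^2,\pa_zF_*^3)\|_{L_4}+\nu^{\frac13}\|\nabla F_*\|_{L_4}\les\nu^{-\frac12}N_0N_1 .
\]
\end{lemma}

\begin{proof}
Taking $f=u_{\neq}$ and $a=0,1$ in \eqref{P1} gives
\[
\|(F_*,\pa_xF_*)\|\les(A_0A_1)^{\frac12}A_0'+A_0(A_0'A_1')^{\frac12}.
\]
For $i=2,3$, use \eqref{P1} with $f=\pa_zu^i_{\neq}$ and \eqref{P2} with $f=u^i_{\neq}$. This gives $\|\pa_zF^i_*\|\les A_1A_0'+A_0A_1'$. The two forms of \eqref{P1} give
\[
\|\nabla F_*\|\les A_1\tilde A_0'+A_0\tilde A_1'+A_1'\tilde A_0+A_0'\tilde A_1 .
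\]
It remains to integrate in time.
\end{proof}

\subsection{Interaction between zero and non-zero modes}
\begin{lemma}\label{ZZ}
Let $v$ be divergence free, with $\bar v=0$ and $v|_{y=\pm1}=0$. For $f=f(y,z)$ and $t\in I_j$,
\begin{gather}
\|v\|_{Z^2_j}\les(1+|j-i|)^{\frac12}\|v\|_{Z^2_i},\label{Z0}\\
\|Q(f{\bf e}_1,v)\|_{Z^1_j}\les\nu^{-\frac23}\|f\|_{H^2}\|v\|_{Z^2_j},\qquad \|Q(b,v)\|_{Z^1_j}\les E\|v\|_{Z^2_j}.\label{Z1}
\end{gather}
Also $\|\mathbb P(\vartheta{\bf e}_2)\|_{Z^1_j}\les\nu^{-1/2}\|\nabla\vartheta\|$ for $\vartheta\in H^1_0$.
\end{lemma}

These estimates correspond to \cite[Lemmas 14.2--14.4]{CWZ}. We prove them because our energy is different.

\begin{proof}
The difference $\varkappa=\kappa_j-\kappa_i$ is $O(1)$ in $H^3$, and $O(\nu^{2/3}|j-i|)$ in $H^1$ by \eqref{z1}. It is therefore $O(\nu^{1/3}|j-i|^{1/2})$ in $H^2\cap W^{1,\infty}$. Passing from $i$ to $j$ changes $W$ by $\varkappa v^3$ and $\Gamma v^3$ by $-\varkappa\pa_yv^3$. The norm thus changes by at most
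\[
C|j-i|^{\frac12}\big(\nu^{\frac12}\|\pa_x\nabla v^3\|+\nu^{\frac56}\|\pa_x\Delta v^3\|\big),
\]
which proves \eqref{Z0}.

We now drop the index $j$. If $F\in H^1$ and $F^2=0$ on the walls, the $H^2$ estimate for the Neumann problem gives
\begin{equation}\label{ler}
\nu^{\frac12}\|\mathbb PF\|_{Z^1}\les\|\nabla(F^2+\kappa F^3)\|+\|\pa_xF^3\|+\|\dv F\|.
\end{equation}
This proves the last assertion. Note also that $v^2\pa_y+v^3\pa_z=W\pa_y+v^3\Gamma$.

For $F=f\pa_xv+(v\cdot\nabla f){\bf e}_1$ we have
\[
F^2+\kappa F^3=f\pa_xW,\qquad \pa_xF^3=f\pa_x^2v^3,\qquad \dv F=2(\pa_xW\,\pa_yf+\pa_xv^3\,\Gamma f).
\]
By \eqref{A5}, the right side of \eqref{ler} is at most $C\nu^{-1/6}\|f\|_{H^2}\|v\|_{Z^2}$.

For $F=b\cdot\nabla v+v\cdot\nabla b$ we have
\begin{align*}
F^2+\kappa F^3&=b\cdot\nabla W+W(\pa_yb^2+\kappa\pa_yb^3)+v^3(\Gamma b^2+\kappa\Gamma b^3-b\cdot\nabla\kappa),\\
\pa_xF^3&=b\cdot\nabla\pa_xv^3+\pa_xW\,\pa_yb^3+\pa_xv^3\,\Gamma b^3,\\
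\dv F&=2\nabla W\cdot\pa_yb+2\dv(v^3\Gamma b).
\end{align*}
By \eqref{z2} and \eqref{z4}, the two brackets in the first line and $\Gamma b$ are $O(E\nu)$ in $H^1$. We estimate the terms that contain them by \eqref{A5}. The other terms are bounded by $\|b\|_{L^\infty}\|\nabla(\nabla W,\pa_xv^3)\|$ or by $\|\nabla b\|_{L^2_yL^\infty_z}\|\nabla W\|_{L^\infty_yL^2_{x,z}}$. So the right side of \eqref{ler} is at most
\[
CE\nu\big(\|W\|_{H^2}+\|(v^3,\pa_xv^3,\Gamma v^3)\|_{H^1}\big)\les E\nu^{\frac12}\|v\|_{Z^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{zn}
We have $\|\bar u\cdot\nabla u_{\neq}+u_{\neq}\cdot\nabla\bar u\|_{\cF_2}\les E(N_0+Z)$.
\end{lemma}

\begin{proof}
For $F=\bar u^1\pa_xu_{\neq}+(u^2_{\neq}\pa_y\bar u^1+u^3_{\neq}\pa_z\bar u^1){\bf e}_1$, the inequalities \eqref{A4} give
\[
\|(\pa_xF^1,DF^2,DF^3)\|\les\|\bar u^1\|_{H^2}A_0,\qquad \|\pa_zF^1\|\les\|\bar u^1\|_{H^2}A_0' .
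\]
Since $\dv u_{\neq}=0$, we have $\nu^{1/6}A_0+\nu^{1/2}A_0'\les\|u_{\neq}\|_{Z^2_0}$. By \eqref{z1} and \eqref{Z0} we get $\|F\|_{\cF_2}\les EZ$; the difference of the exponential weights absorbs the factor $(1+\tau)^{3/2}$.

For $F=b\cdot\nabla u_{\neq}+u_{\neq}\cdot\nabla b$, \eqref{A4} and \eqref{z2} give
\[
\|(\pa_xF^1,DF^2,DF^3)\|\les E\nu A_0',\qquad \|\pa_zF^1\|\les E\nu\|D\nabla u^1_{\neq}\|\les E\nu\tilde A_0' .
\]
Hence $\|F\|_{\cF_2}\les EN_0$.
\end{proof}

\section{Estimate of zero modes}
Set $\mathcal J=\|(J,\pa_zJ)\|_{L_4}+\nu^{1/3}\|\dv J\|_{L_4}$.

\begin{proposition}\label{pzero}
We have $E\les\Phi+\nu^{-2}N_0N_1+\nu^{-13/6}\mathcal J$.
\end{proposition}

\begin{proof}
Call the right side $\Phi'$. For small $\nu$ we have $e^{\sigma_*s}\le e^{\epsilon\tau}$, and always $\varpi\le\nu^{1/3}\tau^{1/2}$. Changing the time variable and using Lemma \ref{nn}, we get
\begin{gather*}
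\nu^{-3}\|(J,\pa_zJ)\|_{\bL^1L^2}+\nu^{-\frac83}\|(J,\pa_zJ,\varpi\dv J)\|_{\bL^2L^2}\les\Phi',\\
\nu^{-2}\|(\overline{F_*},\pa_z\overline{F_*^2},\pa_z\overline{F_*^3},\varpi\nabla\overline{F_*})\|_{\bL^2L^2}+\nu^{-\frac53}\|\overline{F^1_*}\|_{\bL^2H^1}\les\Phi'.
\end{gather*}
The spectra of the Dirichlet operators $-\Delta$, $-\sigma\Delta$ and of the Stokes operator lie above $2\sigma_*$. So the usual parabolic estimates hold with the weight $e^{\sigma_*s}$. In addition, if $\pa_sf-c\Delta f=g$ with $c\in\{1,\sigma\}$ and $f=0$ on the walls, testing with $e^{2\sigma_*s}\varpi^2\pa_sf$ gives
\begin{equation}\label{wt}
\|\varpi\nabla f\|_{\bL^\infty L^2}+\|\varpi\pa_sf\|_{\bL^2L^2}\les\|\nabla f\|_{\bL^2L^2}+\|\varpi g\|_{\bL^2L^2}.
\end{equation}

\emph{The mean temperature.} We have $\|(1,\pa_z)(B\Theta)\|\les\|(B,\pa_zB)\|_{H^1}\|(\Theta,\pa_z\Theta)\|$. This is $O(E^2)$ in $\bL^1$ and in $\bL^2$. The $H^{-1}$ energy estimate for $\Theta$ and $\pa_z\Theta$, with the force in $\bL^1H^{-1}$, bounds the first term of $E_3$. The $L^2$ energy estimate, with the force in $\bL^2H^{-1}$, bounds the second. For the third we use \eqref{wt} and $\|B\cdot\nabla\Theta\|_{\bL^2L^2}\les\nu^{-1/3}E^2$. Thus $E_3\les\Phi'+E^2$.

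\emph{The rolls.} We have $\|B\cdot\nabla B\|_{H^1}\les\|(B,\pa_zB)\|_{H^1}\|B\|_{H^2}$. Maximal regularity for the Stokes system, applied to $B$ and $\pa_zB$, bounds the first line of $E_2$ and $\|\nabla\pa_z\pi\|_{\bL^2L^2}$ by $C(\Phi'+E_3+E^2)$. The function $f=(1-y^2)\pa_yB^3$ vanishes on the walls and solves
\[
(\pa_s-\Delta)f=-(1-y^2)\pa_y\big(\pa_z\pi+B\cdot\nabla B^3+\nu^{-2}\overline{F_*^3}\big)+4y\pa_y^2B^3+2\pa_yB^3 .
\]
So \eqref{wt} bounds the second line of $E_2$, and $E_2\les\Phi'+E^2$.

\emph{The streak.} The forces in the equations for $\tilde U$ and $\pa_sU$ vanish on the walls. For such a force $g$, the heat equation gives $\|f\|_{\bL^\infty H^2}\les\|f(0)\|_{H^2}+\|g\|_{\bL^2H^1}$. Since $\|B\cdot\nabla\tilde U\|_{H^1}\les\|B\|_{H^2}\|\tilde U\|_{H^2}$, we obtain $\nu^{-2/3}\|\tilde U\|_{\bL^\infty H^2}\les\Phi'+E^2$.

From $\pa_yB^2=-\pa_zB^3$ we get $\|B^2\|_{\bL^\infty H^2}+\|\pa_sB^2\|_{\bL^2H^1}\les E_2$. Also
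\[
\|B\cdot\nabla U\|_{\bL^\infty H^2}+\|\pa_s(B\cdot\nabla U)\|_{\bL^2H^1}\les E^2 .
\]
Indeed, the only terms not controlled by the first line of $E_2$ are $\pa_y^2B^3\,\pa_zU$ and $\pa_y\pa_sB^3\,\pa_zU$, and \eqref{z3} handles these. As $\pa_sU(0)=-B^2(0)$, it follows that $\|\pa_sU\|_{\bL^\infty H^2}\les E_2+E^2$. Elliptic regularity in the equation for $U$ gives the same bound for $\|U\|_{\bL^\infty H^4}$.

Altogether $E\les\Phi'+E^2$, and $E^2$ is absorbed by \eqref{boot}.
\end{proof}

\section{Estimate of non-zero modes}\label{s7}
\subsection{Expansion of the temperature}
Define $\theta_1$ on each mode by $\theta_1=g_1\tilde h$, where $h$ is the Fourier coefficient of $\theta_{in,\neq}$. Then
\[
\theta_{\neq}=\theta_1+\theta_2+\theta_3+\theta_4,
\]
where the last three terms have zero data, vanish on the walls, and solve
\begin{gather*}
\cL_\mu\theta_2=-\cL_\mu\theta_1-(u\cdot\nabla\theta_1)_{\neq},\qquad \cL_\mu\theta_3=-(u\cdot\nabla\theta_2)_{\neq},\\
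\cL_\mu\theta_4+(u\cdot\nabla\theta_4)_{\neq}=-(u\cdot\nabla\theta_3)_{\neq}-u_{\neq}\cdot\nabla\bar\theta .
\end{gather*}

\begin{lemma}\label{drift}
Let $\cL_\mu\vartheta+(u\cdot\nabla\vartheta)_{\neq}=(f+\dv g)_{\neq}$, with zero data and Dirichlet conditions. Then
\[
\|\vartheta\|_{Y_3}\les\nu^{-\frac16}\|f\|_{L_3}+\nu^{-\frac12}\|g\|_{L_3}.
\]
\end{lemma}

\begin{proof}
For an m-accretive operator $L$, Wei \cite{Wei} proved $\|e^{-tL}\|\le e^{\pi/2-t\Psi}$, where $\Psi$ is the infimum of $\|(L-i\lambda)q\|$ over $\|q\|=1$ and $\lambda\in\mathbb R$. With Proposition \ref{cwz}(a), this gives an integer $n_0=n_0(\sigma)$ with the following property. For admissible $V$, the flow of $\pa_t+V\pa_x-\mu\Delta$ reduces the $L^2$ norm of non-zero modes by the factor $1/4$ in time $n_0\nu^{-1/3}$. We require $e^{3\epsilon n_0}\le3/2$.

Consider an interval $\mathcal I=[t_j,t_{j+n_0}]\subset[0,T]$. By \eqref{z1}, \eqref{z2} and \eqref{sup}, the divergence-free field $q=u-U(t_j){\bf e}_1$ is $O(\cE\nu^{2/3})$ in $L^\infty$ on $\mathcal I$. Suppose first that $f=g=0$, with arbitrary data at $t_j$ of zero average in $x$. Then $\|\vartheta\|$ does not increase, and $\vartheta$ solves the equation frozen at $V_j$ with force $-\dv(q\vartheta)_{\neq}$. It differs from the free frozen solution by at most
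\[
\mu^{-\frac12}\|q\|_{L^\infty}|\mathcal I|^{\frac12}\|\vartheta(t_j)\|\les\cE\|\vartheta(t_j)\|.
\]
So the norm is halved over $\mathcal I$ if $\varepsilon_1$ is small.

In general, the energy inequality now gives
\begin{gather*}
\|\vartheta(t_{j+n_0})\|\le\tfrac12\|\vartheta(t_j)\|+C\beta_j,\qquad \beta_j=\nu^{-\frac16}\|f\|_{L^2(\mathcal I;L^2)}+\nu^{-\frac12}\|g\|_{L^2(\mathcal I;L^2)} .
\end{gather*}
It also bounds the $Y_0$ norm on $\mathcal I$, or on a last incomplete interval, by $C(\|\vartheta(t_j)\|+\beta_j)$. We conclude by summing squares over $j\in n_0\mathbb N$ with the weights $e^{6\epsilon j}$.
\end{proof}

\begin{proposition}\label{ptemp}
We have
\begin{gather}
\|D^2\theta_1\|_{X_6}+\|e^{6\epsilon\tau}D\theta_1\|_{L^\infty_{t,y}L^2_{x,z}}+\nu^{-\frac13}\|\Lambda^{\frac13}D\theta_2\|_{X_5}+\nu^{-\frac23}\|\Lambda^{\frac23}\theta_3\|_{X_4}\les d,\label{T1}\\
\|\theta_4\|_{Y_3}\les\cE\nu(d+N_0+Z).\label{T2}
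\end{gather}
\end{proposition}

\begin{proof}
The bounds for $\theta_1$ follow from \eqref{th1}. By Proposition \ref{cwz}(b), the Dirichlet solution of $\cL_\mu\vartheta=f_{\neq}$ with zero data satisfies
\begin{equation}\label{third}
\|\Lambda^{\frac13}\vartheta\|_{X_n}\les\nu^{-\frac16}\|f\|_{L_n}.
\end{equation}

\emph{The term $\theta_2$.} By \eqref{A4}, \eqref{z1} and \eqref{z2},
\[
\|D(\bar u\cdot\nabla\theta_1)\|\les\cE\nu^{\frac23}(1+\tau)\|D^2\theta_1\|+\cE\nu\|D\nabla\theta_1\|.
\]
By \eqref{P1} and \eqref{P2}, every term of $D(u_{\neq}\cdot\nabla\theta_1)$ except $\pa_zu^1_{\neq}\pa_x\theta_1$ is bounded by $C(A_0A_1)^{1/2}\|D^2\nabla\theta_1\|$. For that term we use
\[
\|\pa_zu^1_{\neq}\|_{L^2_yL^\infty_{x,z}}\|\pa_x\theta_1\|_{L^\infty_yL^2_{x,z}}\les(A_0'A_1')^{\frac12}e^{-6\epsilon\tau}d .
\]
Thus $\|D(u\cdot\nabla\theta_1)\|_{L_5}\les\cE\nu^{1/2}d$. The bound for $\theta_2$ follows from \eqref{third} and \eqref{resid}.

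\emph{The term $\theta_3$.} By \eqref{z1}, \eqref{z2} and \eqref{P1} with $a=1/3$,
\[
\|\Lambda^{\frac13}(u\cdot\nabla\theta_2)\|\les\cE\nu^{\frac23}(1+\tau)\|\Lambda^{\frac13}D\theta_2\|+\cE\nu\|\Lambda^{\frac13}D\nabla\theta_2\|.
\]
So $\|\Lambda^{1/3}(u\cdot\nabla\theta_2)\|_{L_4}\les\nu^{5/6}d$, and \eqref{third} completes the proof of \eqref{T1}.

\emph{The term $\theta_4$.} Write
\[
u\cdot\nabla\theta_3=\big(u^1\pa_x\theta_3+u^2\pa_y\theta_3+\bar u^3\pa_z\theta_3-\theta_3\pa_zu^3_{\neq}\big)+\pa_z(u^3_{\neq}\theta_3).
\]
By \eqref{T1}, $\|\pa_x\theta_3\|_{L_4}\les\nu^{1/2}d$ and $\|\nabla\theta_3\|_{L_4}\les\nu^{1/6}d$. Also $\|u^1\|_{L^\infty}\les\cE\nu^{2/3}(1+\tau)$ and $\|(u^2,\bar u^3)\|_{L^\infty}\les\cE\nu$. With \eqref{P3} and $N_0\le\cE\nu$, the bracket is $O(\cE\nu^{7/6}d)$ in $L_3$. By \eqref{sup}, $\|u^3_{\neq}\|_{L^2L^\infty}\les\nu^{-1/3}N_0$. Hence
\[
\nu^{-\frac12}\|u^3_{\neq}\theta_3\|_{L_3}\les\nu^{-\frac16}dN_0\le\cE\nu N_0 .
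\]
On $I_j$, with $W=u^2_{\neq}+\kappa_ju^3_{\neq}$,
\[
u_{\neq}\cdot\nabla\bar\theta=\pa_y(W\bar\theta)-\bar\theta\pa_yW+u^3_{\neq}\Gamma_j\bar\theta .
\]
By \eqref{A4}, \eqref{A5}, \eqref{z2} and \eqref{z4},
\[
\|W\bar\theta\|\les\cE\nu^{\frac32}\|u_{\neq}\|_{Z^2_j},\qquad \|\bar\theta\pa_yW\|+\|u^3_{\neq}\Gamma_j\bar\theta\|\les\cE\nu^{\frac76}\|u_{\neq}\|_{Z^2_j}.
\]
Lemma \ref{drift} now gives \eqref{T2}.
\end{proof}

\subsection{Freezing the coefficient in time}
The next argument is that of \cite[Section 14]{CWZ}.

\begin{lemma}\label{freeze}
Let $g=\mathbb Pg$, $\bar g=0$, and let $v$ be the non-slip solution of $\pa_tv=\cA_yv-Q(\bar u,v)+g$, $v(0)=0$. Then
\[
Z(v)^2\les\sum_je^{6\epsilon j}\|g\|_{L^2(I_j;Z^1_j)}^2 .
\]
\end{lemma}

\begin{proof}
Define $v_j$ inductively by $\pa_tv_j=\cA_{V_j}v_j+f_j$, $v_j(0)=0$, where
\[
f_j={\bf 1}_{I_j}\Big(g-Q(\bar u-U(t_j){\bf e}_1,v)-\sum_{i<j}Q((V_j-V_i){\bf e}_1,v_i)\Big).
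\]
On $I_j$, the difference $v-\sum_{i\le j}v_i$ solves the homogeneous equation frozen at $V_j$. By induction it vanishes there. Let $a_j=\|f_j\|_{L^2(I_j;Z^1_j)}$. Proposition \ref{cwz}(d) gives $\|v_i\|_{L^2(I_j;Z^2_i)}\les e^{-4\epsilon(j-i)}a_i$ for $i\le j$. By Lemma \ref{ZZ} and \eqref{z1},
\begin{gather*}
\|v\|_{L^2(I_j;Z^2_j)}\les\Sigma_j,\qquad a_j\les\|g\|_{L^2(I_j;Z^1_j)}+\cE\Sigma_j,\\
\text{where}\quad\Sigma_j=\sum_{i\le j}(1+j-i)^{\frac32}e^{-4\epsilon(j-i)}a_i .
\end{gather*}
Young's inequality gives $\|e^{3\epsilon j}\Sigma_j\|_{\ell^2}\les\|e^{3\epsilon j}a_j\|_{\ell^2}$. The lemma follows for small $\varepsilon_1$.
\end{proof}

\subsection{The velocity and the heat flux}
Let $u^L$ solve \eqref{cou} with data $u_{in,\neq}$ and force $\theta_1{\bf e}_2$.

\begin{proposition}\label{pvel}
We have
\[
N_0+Z\les m,\qquad N_1\les M,\qquad \|\theta_4\|_{Y_3}\les\nu m,\qquad N^0_2(u_{\neq}-u^L)\les d+\cE m .
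\]
\end{proposition}

\begin{proof}
Write $u_{\neq}=w+v$, where $w$ solves \eqref{cou} with data $u_{in,\neq}$ and force $(\theta_1+\theta_2+\theta_3){\bf e}_2-(F_*)_{\neq}$. We estimate the responses to the three temperatures by \eqref{T1}. In the norm $N^0_4$, they are bounded up to a constant by
\[
|\log\nu|d,\qquad \nu^{-\frac16}\|\Lambda^{\frac23}D\theta_2\|_{L_4}\les d,\qquad \nu^{-\frac12}\|\pa_x\theta_3\|_{L_4}\les d .
\]
Here we used Proposition \ref{buoy}(ii), Proposition \ref{buoy}(i) and Lemma \ref{lemcou}, in this order. In the norm $N^1_4$, Proposition \ref{buoy}(i) for $\theta_1$ and Lemma \ref{lemcou} for the other two give the bound
\[
\nu^{-\frac16}\|D^2\theta_1\|_{L_4}+\nu^{-\frac12}\|D(\theta_2,\theta_3)\|_{L_4}\les\nu^{-\frac13}d .
\]
With Lemmas \ref{lemcou} and \ref{nn} we obtain
\begin{equation}\label{w}
N^0_4(w-u^L)\les d+\cE N_0,\qquad N^0_4(w)\les m+\cE N_0,\qquad N^1_4(w)\les M+\cE N_1 .
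\end{equation}

The remainder has zero data and solves
\[
\pa_tv=\cA_yv-Q(\bar u,v)-Q(\bar u,w)+\mathbb P(\theta_4{\bf e}_2).
\]
On $I_j$, Lemma \ref{ZZ} and \eqref{z1} give $\|Q(\bar u,w)\|_{Z^1_j}\les\cE(1+j)^{3/2}\|w\|_{Z^2_0}$. Moreover $\|e^{4\epsilon\tau}w\|_{L^2Z^2_0}\les N^0_4(w)$. By \eqref{Z0} and Lemma \ref{freeze},
\[
Z\le Z(w)+Z(v)\les N^0_4(w)+\nu^{-1}\|\theta_4\|_{Y_3}.
\]
The field $v$ also solves \eqref{cou} with force $\theta_4{\bf e}_2-\bar u\cdot\nabla u_{\neq}-u_{\neq}\cdot\nabla\bar u$. By Lemmas \ref{lemcou} and \ref{zn},
\[
N^0_2(v)\le N^1_2(v)\les\cE(N_0+Z)+\nu^{-1}\|\theta_4\|_{Y_3}.
\]
Inserting \eqref{T2} and \eqref{w}, we get $N_0+Z\les m+\cE(N_0+Z)$. Hence $N_0+Z\les m$ and $N^1_2(v)\les\cE m$. Since $m\les M$, the other assertions follow from \eqref{w} and \eqref{T2}.
\end{proof}

\begin{proposition}\label{pflux}
We have $\mathcal J\les\nu^{-1/6}md+(mM)^{1/2}(d+\nu^{1/3}m)$.
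\end{proposition}

\begin{proof}
It suffices to estimate $(1,\pa_z)(u^i_{\neq}\theta_{\neq})$ for $i=2,3$, and $\nu^{1/3}\pa_y(u^2_{\neq}\theta_{\neq})$. For $\vartheta=\theta_1+\theta_2$, Sobolev's inequality in $x$ and $z$, \eqref{A1} and \eqref{A2} give
\[
\|(1,\pa_z)(u^i_{\neq}\vartheta)\|\les A_0\|D\vartheta\|_{L^\infty_yL^2_{x,z}},\qquad \|\pa_y(u^2_{\neq}\vartheta)\|\les A_0\|D\nabla\vartheta\|.
\]
By \eqref{T1}, the last factors have $L^2_t$ norms $O(\nu^{-1/6}d)$ and $O(\nu^{-1/2}d)$, with the weight $e^{2\epsilon\tau}$. For $\theta_2$ in the first of these we use $\|D\theta_2\|_{L^\infty_yL^2_{x,z}}\les\|D\nabla\theta_2\|$. This part contributes $C\nu^{-1/6}md$.

For $\vartheta=\theta_3+\theta_4$ we have $\|\vartheta\|_{Y_3}\les\nu^{2/3}d+\nu m$. When the derivative falls on $\vartheta$, or there is none, we use $\|u^i_{\neq}\|_{L^\infty}\les\nu^{-1/6}(mM)^{1/2}e^{-2\epsilon\tau}$, from \eqref{sup}. Otherwise we use \eqref{P3}. This part contributes $C\nu^{-2/3}(mM)^{1/2}\|\vartheta\|_{Y_3}$.
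\end{proof}

\section{Proof of the main results}
\subsection{Global stability}
\begin{proof}[Proof of Theorem \ref{thm1}]
For $\Phi\le1$, the definitions give
\begin{equation}\label{data}
md\le\Phi\nu^{\frac73},\qquad d\le\Phi^{\frac12}\nu^{\frac76},\qquad m^2\les mM\les\Phi\nu^2,\qquad M\les\Phi^{\frac12}\nu^{\frac56}.
\end{equation}
By the classical local theory, there is a unique solution with $(u,\theta)\in C_tH^2\cap L^2_tH^3$ and $\pa_t(u,\theta)\in L^2_tH^1$. It continues as long as $\|u\|_{H^1}$ stays bounded, since $\theta$ obeys the maximum principle. On its interval of existence $Z$ is finite, and $\cE$ is finite and continuous in $T$, with $\cE\les\Phi^{1/2}$ at $T=0$.

Assume \eqref{boot} on $[0,T]$. Propositions \ref{pvel} and \ref{pflux} and \eqref{data} give $N_0N_1\les\Phi\nu^2$ and $\mathcal J\les\Phi\nu^{13/6}$. Proposition \ref{pzero} then gives
\begin{equation}\label{final}
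E\les\Phi,\qquad \cE\les\Phi^{\frac12}.
\end{equation}
For small $c_0$ this improves \eqref{boot} to $\cE\le\varepsilon_1/2$. So the solution is global, and \eqref{final} holds with $T=\infty$.

The bounds for $\bar u$ and $\bar\theta$ in (i) follow from \eqref{final}, the definition of $E$ and \eqref{z1}. Part (ii) follows from Proposition \ref{pvel}, \eqref{T1} and \eqref{sup}. The bound for $\|\theta\|_{L^\infty}$ follows from the maximum principle, the energy decay $\|\theta(t)\|\le e^{-\mu t}\|\theta_{in}\|$, and Nash's estimate $\|\theta(t+\mu^{-1})\|_{L^\infty}\les\|\theta(t)\|$, which is uniform over divergence-free drifts.
\end{proof}

\subsection{Optimality}
\begin{proof}[Proof of Theorem \ref{thm2}]
The upper bound is contained in Theorem \ref{thm1}. Since $\mathcal S_\nu$ is monotone in each $\delta_i$, it remains to prove the lower bound for $\Phi_*\le c_1$. Write $\Phi_*=\Phi_1+\Phi_2+\Phi_3+\Phi_4$, where
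\[
\Phi_1=\nu^{-1}\delta_1,\quad \Phi_2=\nu^{-2}\delta_2,\quad \Phi_3=\nu^{-\frac73}\delta_1\delta_3,\quad \Phi_4=\nu^{-\frac73}|\log\nu|\delta_3^2 .
\]

\emph{Step 1: a formula for the streak.} Here $(\cdot,\cdot)$ is the $L^2$ product in $(y,z)$. Let $\psi=\cos(\pi y/2)\cos z$, so that $-\Delta\psi=\lambda_0\psi$ with $\lambda_0=1+\pi^2/4$. Define the smooth functions $\Psi=(0,\Psi^2,\Psi^3)$ and $\zeta$, vanishing on the walls, by
\[
-\Delta\Psi+\nabla\pi_0=\psi{\bf e}_2,\qquad \dv\Psi=0,\qquad -\sigma\Delta\zeta=\Psi^2 .
\]
Then $\zeta=\zeta_0(y)\cos z$. Since $\psi{\bf e}_2$ is not a gradient, $\sigma\lambda_0(\zeta,\psi)=\|\nabla\Psi\|^2>0$. So we can fix a real $\chi\in C_c^\infty(-1,1)$, $\chi\ne0$, with $\zeta_0>0$ on its support.

In \eqref{zero}, test the equations for $\bar u^1=U+\tilde U$, $B$ and $\Theta$ with $\psi$, $\Psi$ and $\zeta$. Then integrate over $s\in(0,\infty)$. By \eqref{final}, the terms quadratic in the zero modes are $O(\Phi_*^2)$. After an integration by parts, those containing $F_*$ are
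\[
O(\nu^{-1}\|u_{\neq}\|_{L_0}^2)=O(\nu^{-\frac43}m^2)=O(\nu^{\frac23}\Phi_*).
\]
The term $(\bar u^1_{in},\psi)$ is $O(\nu\Phi_*)$. Therefore $X=-\lambda_0\int_0^\infty(\bar u^1,\psi)\,ds$ satisfies
\[
X=\nu^{-1}(\bar u_{in},\Psi)+\nu^{-2}(\bar\theta_{in},\zeta)+\nu^{-2}\int_0^\infty(J,\nabla\zeta)\,dt+O(\Phi_*^2+\nu^{\frac23}\Phi_*).
\]
By Propositions \ref{ptemp} and \ref{pvel}, replacing $u_{\neq},\theta_{\neq}$ by $u^L,\theta_1$ in $J$ changes the right side by at most
\[
C\nu^{-\frac73}\big((d+\cE m)d+m(\nu^{\frac13}d+\nu m)\big).
\]
By \eqref{data} and \eqref{final} we conclude that
\begin{equation}\label{X}
X=\nu^{-1}(\bar u_{in},\Psi)+\nu^{-2}(\bar\theta_{in},\zeta)+\nu^{-2}\int_0^\infty(\overline{u^L\theta_1},\nabla\zeta)\,dt+O(\mathcal R),
\end{equation}
where $\mathcal R=(\Phi_*^{1/2}+|\log\nu|^{-1})\Phi_*$.

\emph{Step 2: four choices of data.} Below, $c>0$ is a fixed constant which makes the data satisfy the constraints defining $\mathcal S_\nu$, and $c'>0$ depends only on $\sigma$.

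(1) For $(u_{in},\theta_{in})=(c\delta_1\Psi,0)$, formula \eqref{X} gives $|X|\ge c'\Phi_1-C\mathcal R$.

(2) For $(u_{in},\theta_{in})=(0,c\delta_2\zeta)$, it gives $|X|\ge c'\Phi_2-C\mathcal R$.

(3) Take $u_{in}=c\delta_1\chi\cos x\,{\bf e}_3$ and $\theta_{in}=c\delta_3\chi\cos x\sin z$. The part of $u^L$ created by buoyancy contributes $O(\Phi_4)$, by Proposition \ref{buoy}(ii). The part created by $u_{in}$ is $f(t,x,y){\bf e}_3$, where $\cL_\nu f=0$. By \eqref{resid} with $\mu$ replaced by $\nu$,
\[
f=c\delta_1\chi\,e^{-\nu(t+t^3/3)}\cos(x-yt)+O(\nu^{\frac16}\delta_1)\quad\text{in }L_0 .
\]
The leading term produces the flux
\[
\tfrac12c^2\delta_1\delta_3\chi^2e^{-\nu(t+t^3/3)}g_1(t)\sin z\,{\bf e}_3 .
\]
We have $\pa_z\zeta=-\zeta_0\sin z$, and both time factors are positive and bounded below for $\tau\le2$. Hence $|X|\ge c'\Phi_3-C\Phi_4-C\mathcal R$.

(4) Take $u_{in}=0$ and $\theta_{in}=c\delta_3\chi\,(\cos x+\sin(x+z))$. Let $g_i^{k,l}$ denote $g_i$ on the mode $(k,l)$. By Proposition \ref{buoy}(iii), up to $O(\nu^{-1/6}\delta_3)$ in $L_0$, the second component of $u^L$ is zero and the third is
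\[
\tfrac12c\delta_3\chi\,g_3^{1,1}\sin(x+z-yt).
\]
The error contributes $O(\mathcal R)$ to \eqref{X}. The third component of the leading flux is
\[
\tfrac14c^2\delta_3^2\chi^2g_3^{1,1}\big(g_1^{1,0}\sin z+g_1^{1,1}\big),
\]
and its second term is orthogonal to $\pa_z\zeta$. For $\tau\le2$ we have $g_1\gtrsim1$ and $g_2\gtrsim t$. So for $1\le\tau\le2$,
\[
g_3^{1,1}(t)\gtrsim\int_0^t\frac{t'\,dt'}{2+t'^2}\gtrsim|\log\nu|.
\]
All the $g_i$ are non-negative, and therefore $|X|\ge c'\Phi_4-C\mathcal R$.

\emph{Step 3: conclusion.} Fix a small $\alpha>0$. If $\Phi_1+\Phi_2+\Phi_4\ge\alpha\Phi_*$, we use the best of (1), (2) and (4). Otherwise we use (3). For small $c_1$ and $\nu_0$, this gives data with $|X|\gtrsim\Phi_*$. On the other hand, Theorem \ref{thm1}(i) gives
\[
|X|\les s_0\mathcal S_\nu+\Phi_*e^{-\sigma_*s_0}\qquad\text{for every }s_0>0 .
\]
Taking $s_0$ large and fixed, we obtain $\mathcal S_\nu\gtrsim\Phi_*$.
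\end{proof}

\appendix
\section{Anisotropic product inequalities}
Inequalities of this kind are used throughout \cite{CWZ}. Put $[f]_y=\|f\|^{1/2}\|\nabla f\|^{1/2}$ and $[f]_z=\|f\|^{1/2}\|Df\|^{1/2}$.

\begin{lemma}
Let $\bar f=\bar g=0$ and $0\le a\le1$. Then
\begin{gather}
\|\Lambda^a(fg)\|\les\min\{[\Lambda f]_z[\Lambda^ag]_y,\ [\Lambda f]_y[\Lambda^ag]_z\},\label{A1}\\
\|fg\|\les\|\pa_xf\|\|D\nabla g\|,\label{A2}\\
\|f\|_{L^\infty}^2\les\|\pa_xDf\|\|D\nabla f\|.\label{A3}
\end{gather}
If $h=h(y,z)$, then $\|h\|_{L^\infty}\les\|(h,\pa_zh)\|_{H^1}$ and
\begin{equation}\label{A4}
\|hf\|\les\min\{\|h\|_{H^1}\|Df\|,\ \|(h,\pa_zh)\|\|\nabla f\|,\ \|h\|\|D\nabla f\|\}.
\end{equation}
If $\Gamma$ comes from an admissible $V$, then
\begin{equation}\label{A5}
\begin{gathered}
\|hf\|\les\|h\|_{H^1}\|(f,\Gamma f)\|,\qquad \|hf\|\les\|h\|\|(f,\Gamma f)\|_{H^1},\\
\|hf\|_{H^1}\les\|h\|_{H^1}\|(f,\Gamma f)\|_{H^1}.
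\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
For functions of $(y,z)$, H\"older's inequality bounds the $L^2$ norm of a product by the norms $L^2_yL^\infty_z$ and $L^\infty_yL^2_z$ of its factors, or by their norms $L^2$ and $L^\infty$. The one-dimensional inequality $\|\cdot\|_{L^\infty}^2\les\|\cdot\|_{L^2}\|\cdot\|_{H^1}$, applied in $y$, in $z$, or in both, then gives \eqref{A4} and the bound for $\|h\|_{L^\infty}$.

For \eqref{A1} and \eqref{A2}, apply the same bounds to each pair of Fourier coefficients in $x$. Then sum, using $\||k|^a(\alpha*\beta)\|_{\ell^2}\les\|k\alpha\|_{\ell^2}\||k|^a\beta\|_{\ell^2}$ for sequences supported in $k\ne0$.

For \eqref{A3}, start from $\|f\|_{L^\infty}\les\sum_{k\ne0,l}\|f_{k,l}\|^{1/2}\|\nabla f_{k,l}\|^{1/2}$. Then use the Cauchy--Schwarz inequality and $\sum_{k\ne0,l}|k|^{-1}\eta^{-2}<\infty$.

Finally, $(y,z)\mapsto(V,z)$ is a bi-Lipschitz map of the strip onto itself, and in the new variables $\Gamma$ is the derivative in $z$. The first two inequalities of \eqref{A5} thus follow as \eqref{A4} does. The third follows from them and from $\Gamma\nabla f=\nabla\Gamma f+\nabla\kappa\,\pa_yf$, since $\nabla\kappa\in L^\infty$.
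\end{proof}

\end{document}
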